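\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conjO}{Conjecture $\mathcal O$}
\newtheorem*{GammaI}{Gamma conjecture I}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\Tcon}{T_{\mathrm{con}}}
\newcommand{\iu}{\mathbf i}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Counterexamples to Gamma conjecture I via random polytopes]
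{Counterexamples to Gamma conjecture I:\\ a short proof via random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galkin, Hu, Iritani, Ke, Li and Su on
$X_n=\bP_{\bP^n}(\cO\oplus\cO(n))$, $n\ge3$: Conjecture $\cO$ holds for $X_n$
exactly when $n$ is even, and Gamma conjecture I exactly when $n$ is odd.
The main observation is that the mirror integral of a toric Fano manifold is the
expected volume of a random polytope. The Gamma class then comes from Euler's
integral, and no appeal to the theorem on $\hGamma$-integral structures is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Conjecture $\cO$ and Gamma conjecture I}
Let $X$ be a Fano manifold of Fano index $i_X$. Write $\hat c_1$ for the operator
of small quantum multiplication by $c_1=c_1(X)$ on the even cohomology, with all
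quantum parameters equal to $1$, and write $\rho$ for its spectral radius. One says
that $X$ has \emph{Property $\cO$} if
\begin{enumerate}
\item $\rho$ is a simple root of the characteristic polynomial of $\hat c_1$, and
\item every eigenvalue $\lambda$ of modulus $\rho$ satisfies
$\lambda^{i_X}=\rho^{i_X}$.
\end{enumerate}

\begin{conjO}[{\cite[Conjecture 3.1.2]{GGI}}]
Property $\cO$ holds for all Fano manifolds.
\end{conjO}

A weaker requirement, called \emph{condition} (SR) in \cite{GHIKLS}, is that some
simple root $\rho'$ of the characteristic polynomial has strictly larger real part
than all the other roots. In that case the flat sections of the quantum connection
that are as small as $e^{-\rho'/z}$ for $z\to+0$ form a line. The corresponding
line in cohomology is spanned by the \emph{principal asymptotic class} $A_X$; see
Section~\ref{subsec:GammaI}. It is to be compared with the Gamma class
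$\hGamma_X=\prod_j\Gamma(1+\delta_j)$, where the $\delta_j$ are the Chern roots of
$TX$. We state the conjecture under (SR), as is done in \cite{GHIKLS}.

\begin{GammaI}[{\cite[Conjecture 3.4.3]{GGI}}]
If $X$ satisfies {\upshape(SR)}, then $A_X$ is proportional to $\hGamma_X$.
\end{GammaI}

\subsection{The counterexamples}
Both conjectures were disproved by Galkin, Hu, Iritani, Ke, Li and Su. Our purpose
is to give a simpler proof of their result, which is the combination of
\textbf{Theorems \ref{thm:O} and \ref{thm:Gamma}} below.

\begin{thm}[{\cite[Theorem 1.1]{GHIKLS}}]\label{thm:main}
Fix $n\ge3$ and put $X_n=\bP_{\bP^n}(\cO\oplus\cO(n))$.
\begin{enumerate}
\item For even $n$, the manifold $X_n$ satisfies Conjecture $\cO$ and violates
Gamma conjecture~I.
\item For odd $n$, it violates Conjecture $\cO$, but satisfies {\upshape(SR)} and
Gamma conjecture~I.
\end{enumerate}
\end{thm}

\subsection{Gamma class and random polytopes}
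Let $X$ be a toric Fano manifold with primitive ray generators
$b_1,\dots,b_m\in\bZ^N$ and toric divisors $D_1,\dots,D_m$. Its superpotential, in
logarithmic coordinates, and its \emph{conifold value} are
\[
f(u)=\sum_{i=1}^m e^{b_i\cdot u},\qquad \Tcon=\min_{u\in\bR^N}f(u).
\]
As in \cite{GHIKLS}, the plan is to compare the eigenvalues of $\hat c_1$ with
$\Tcon$, and to show that the flat section of $\hGamma_X$ has size $e^{-\Tcon/z}$.
The first step is elementary, and the difficulty lies in the second. In
\cite{GHIKLS}, following \cite[Theorem 6.3]{GaIr}, the second step is deduced by
the Laplace method from two results of Iritani: the mirror isomorphism of
$D$-modules, and the identification of the flat section of $\hGamma_X$ with the
integral of $e^{-f/z}$ \cite[Proposition 4.8, Theorem 4.14]{Iri09}. Iritani
obtained this identification through an equivariant perturbation. Another proof, by
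multidimensional Fourier inversion and residues, is given in \cite{AFW}.

We replace these inputs by the following observation. Let $\xi_1,\dots,\xi_m$ be
independent exponential random variables of mean one. Then $e^{-f(u)/z}$ is the
probability that $u$ lies in the polytope cut out by $b_i\cdot u\le\log(z\xi_i)$.
So $\int e^{-f/z}du$ is the expected volume of this polytope. For large $z$ it is,
with high probability, a moment polytope of $X$, and its volume is then
$\int_X\prod_i(z\xi_i)^{D_i}$. By Euler's integral,
\[
\bE\prod_i\xi_i^{D_i}=\prod_i\Gamma(1+D_i)=\hGamma_X .
\]
This gives the asymptotics of the integral as $z\to\infty$
(\textbf{Proposition \ref{prop:polytope}}), and the asymptotics determine which
flat section it represents. The size of that section as $z\to+0$ is then visible
from the positivity of the integrand.

Apart from the general facts needed to define $A_X$, the proof quotes only textbook
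toric geometry and the formulas of Batyrev and Givental for the quantum ring and
the $J$-function. These are stated in Section~\ref{sec:prelim}. It uses no
equivariant cohomology, residue calculus, Lefschetz thimbles or Laplace method.

Several ingredients are due to others. The reduction of the eigenvalue problem to a
trinomial and the use of Rouch\'e's theorem come from \cite[Section 3]{GHIKLS}; we
only shorten the estimates. The hypergeometric system in
Section~\ref{subsec:conifold} and the value of its rank are well known
\cite{Giv98,Iri09}, and we include the short argument. Volumes of moment polytopes
were used to produce Gamma classes in \cite{AGIS}, by means of a tropical
decomposition of the integration cycle. In \cite{Iri23} it is pointed out that the
asymptotics at $z=\infty$ are the essential content of Iritani's identity, and the
volume formula is recovered from that identity. Averaging lets us go in the opposite
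direction. We are not aware of an earlier use of this device.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:O}
settles Conjecture $\cO$ for $X_n$, and Section~\ref{sec:Gamma} settles Gamma
conjecture I. The appendix is not needed for Theorem~\ref{thm:main}. It computes
$A_{X_n}$ for even $n$ directly, without the mutations used in \cite{GHIKLS}.

\section{Preliminaries}\label{sec:prelim}

From now on $X$ is a toric Fano manifold of dimension $N$. Cohomology has complex
coefficients unless stated otherwise, and
$\langle\alpha,\beta\rangle=\int_X\alpha\cup\beta$.

\subsection{Flat sections and the principal asymptotic class}\label{subsec:GammaI}
For $\tau\in H^2(X)$, let $\star_\tau$ be the small quantum product in which curves
of class $d$ have weight $e^{\tau\cdot d}$, so that $\hat c_1=c_1\star_0$. Let $\mu$
act on $H^{2k}(X)$ by $k-N/2$. Let $S(\tau,z)z^{-\mu}z^{c_1}$ be the standard
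fundamental solution of the quantum connection, and let $J(\tau,z)$ be Givental's
$J$-function; see \cite[Section 2.3]{GGI} and \cite[Section 2]{Iri09}. For
$\alpha\in H^*(X)$ put
\[
s_\alpha(z)=S(0,z)z^{-\mu}z^{c_1}\alpha,\qquad L(\tau)=S(\tau,1),\qquad
Z_\alpha(\tau)=\langle1,L(\tau)\alpha\rangle .
\]
The operator $L(\tau)$ is invertible. Flatness, the string equation and homogeneity
give, respectively,
\begin{gather}
-\partial_\eta L(\tau)=(\eta\star_\tau)L(\tau)\quad\text{for }\eta\in H^2(X),
\label{eq:flat}\\
Z_\alpha(\tau)=\langle J(\tau,-1),\alpha\rangle,\label{eq:string}\\
s_\alpha(1/t)=t^{\mu}L(c_1\log t)\alpha\quad\text{for }t>0.\label{eq:homog}
\end{gather}

A function has \emph{moderate growth} if it is $O(z^{-k})$ as $z\to+0$ for some
$k$. Under (SR), the classes $\alpha$ for which $e^{\rho'/z}s_\alpha(z)$ has
moderate growth form a line \cite[Proposition 3.3.1, Remark 3.1.9]{GGI}, and $A_X$
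is by definition a generator of it. Thus \emph{Gamma conjecture I says that
$e^{\rho'/z}s_{\hGamma_X}(z)$ has moderate growth.}

\subsection{Toric Fano manifolds and their quantum cohomology}
We use the following facts from \cite[Chapters 4, 6, 12, 13]{CLS}. Call
$\Lambda\subset\{1,\dots,m\}$ a \emph{non-face} if the $b_i$, $i\in\Lambda$, do not
lie in a common cone of the fan.

\begin{itemize}
\item[(T1)] The $D_i$ span $H^2(X,\bR)$, subject only to the relations
$\sum_i(b_i\cdot u)D_i=0$ for $u\in\bR^N$. The numbers $d_i=D_i\cdot d$ identify
$H_2(X,\bZ)$ with $\{d\in\bZ^m:\sum_i d_ib_i=0\}$. The ring $H^*(X)$ is the
quotient of $\Sym H^2(X)$ by the monomials $\prod_{i\in\Lambda}D_i$ of the
non-faces. Moreover $c(TX)=\prod_i(1+D_i)$, so $c_1=\sum_iD_i$ and
$\hGamma_X=\prod_i\Gamma(1+D_i)$.
\item[(T2)] For $h\in\bR^m$ let
$P(h)=\{u\in\bR^N:b_i\cdot u\le h_i\text{ for all }i\}$. If the real class
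$\sum_ih_iD_i$ is ample, then $\vol P(h)=\int_X e^{\sum_ih_iD_i}$.
\item[(T3)] Since $c_1$ is ample, the linear function equal to $1$ on the
generators of a maximal cone is less than $1$ on every other $b_i$.
\end{itemize}
For a non-face $\Lambda$, express $\sum_{i\in\Lambda}b_i$ in terms of the generators
of a maximal cone containing it, and apply (T3). This gives
\begin{equation}\label{eq:relation}
\sum_{i\in\Lambda}b_i=\sum_jk_jb_j,\qquad k_j\in\bZ_{\ge0},\qquad
\sum_jk_j<|\Lambda|.
\end{equation}

We parametrize $H^2(X,\bR)$ by $\tau=\sum_i(\log a_i)D_i$, where $a\in\bR_{>0}^m$.

\begin{prop}[{\cite{Baty,Giv98}; see also \cite[Chapters 8, 11]{CoKa}}]
\label{prop:Givental}
The ring $(H^*(X),\star_0)$ is the quotient of $\Sym H^2(X)$ by the relations
$\prod_{i\in\Lambda}D_i=\prod_jD_j^{k_j}$, where $\Lambda$ runs over the minimal
non-faces and the $k_j$ are as in \eqref{eq:relation}. Furthermore,
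\begin{equation}\label{eq:J}
J(\tau,-1)=\sum_{d\in H_2(X,\bZ)}\prod_{i=1}^m w_{d_i}(a_i,D_i),\qquad
w_k(a,D)=a^{k-D}\,\frac{\prod_{j\le0}(D-j)}{\prod_{j\le k}(D-j)} .
\end{equation}
Only effective classes $d$ contribute, and the series converges absolutely and
locally uniformly for complex $\tau$.
\end{prop}

\section{Conjecture $\cO$ for $X_n$}\label{sec:O}

\subsection{Notation}\label{subsec:notation}
Let $n\ge3$. The fan of $X_n$ lies in $\bR^{n+1}$ and has ray generators
\[
b_i=e_i\quad(1\le i\le n+1),\qquad b_{n+2}=ne_{n+1}-e_1-\dots-e_n,\qquad
b_{n+3}=-e_{n+1}.
\]
By (T1), $D_1=\dots=D_n=D_{n+2}=:D$, and the classes $E:=D_{n+1}$ and $H:=D_{n+3}$
satisfy $H=E+nD$. Hence $c_1=D+2H$. There are two minimal non-faces, with relations
$b_1+\dots+b_n+b_{n+2}=nb_{n+1}$ and $b_{n+1}+b_{n+3}=0$. So the quantum ring is
defined by $D^{n+1}=E^n$ and $EH=1$.

In this ring $D$ and $E$ are invertible. Putting $v=D/E$, we find $D=v^{-n}$,
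$E=v^{-n-1}$ and $H=v^{n+1}$, and the remaining relation is $H=E+nD$. Therefore
\[
(H^*(X_n),\star_0)\cong\bC[v]/(p),\qquad p(v)=v^{2n+2}-nv-1,
\]
and $c_1$ corresponds to
\[
g(v)=v^{-n}+2v^{n+1}.
\]
The eigenvalues of $\hat c_1$, with multiplicity, are the values of $g$ at the
roots of $p$.

\subsection{Eigenvalues of $\hat c_1$}

\begin{prop}\label{prop:roots}
The polynomial $p$ has simple roots $v_-\in(-1/n,0)$ and $v_+>1$ such that, for
every other root $v$,
\[
|g(v)|<g(v_+)=\Tcon<(-1)^ng(v_-).
\]
\end{prop}

\begin{proof}
On the unit circle $|v^{2n+2}-1|\le2<|nv|$. By Rouch\'e's theorem, $p$ has exactly
one root in the closed unit disc, counted with multiplicity. This root $v_-$ lies
in $(-1/n,0)$, since $p(-1/n)>0>p(0)$. As $p$ is convex on $\bR$ and negative at
$0$ and $1$, it has a unique positive root $v_+$, which is simple and exceeds $1$.

Any other root $v$ satisfies $|v|^{2n+2}=|1+nv|<1+n|v|$, that is, $p(|v|)<0$.
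Hence $1<|v|<v_+$. Since $g$ is strictly increasing on $[1,\infty)$, we get
$|g(v)|\le g(|v|)<g(v_+)$.

Define $u\in\bR^{n+1}$ by $e^{u_1}=\dots=e^{u_n}=v_+^{-n}$ and
$e^{u_{n+1}}=v_+^{-n-1}$. For each $i$, the number $e^{b_i\cdot u}$ is the value of
$D_i$ at $v_+$. So $f(u)=g(v_+)$, and the gradient $\sum_ie^{b_i\cdot u}b_i$
vanishes by the linear relations among the $D_i$. Since $f$ is convex,
$g(v_+)=\Tcon$. Finally,
\[
\Tcon\le f(0)=n+3<n^n-2<|v_-|^{-n}-2|v_-|^{n+1}=(-1)^ng(v_-).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:O}
If $n$ is even, then $X_n$ has Property $\cO$, and $\rho'=\rho>\Tcon$. If $n$ is
odd, then Property $\cO$ fails, and {\upshape(SR)} holds with $\rho'=\Tcon$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:roots}, $g(v_-)$ is the only eigenvalue of maximal
modulus. It is simple and has sign $(-1)^n$. This proves the assertion for even
$n$, and shows that $\rho$ is not an eigenvalue for odd $n$. In the odd case
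$g(v_-)<0$, and the $2n$ eigenvalues coming from roots $v\ne v_\pm$ have modulus
less than $\Tcon=g(v_+)$. So $\Tcon$ is simple and has the largest real part.
\end{proof}

\section{Gamma conjecture I for $X_n$}\label{sec:Gamma}

In the first two subsections $X$ is any toric Fano manifold.

\subsection{Gamma class as an expectation}
For $\tau=\sum_i(\log a_i)D_i$ define
\[
\cI(\tau)=\int_{\bR^N}\exp\Big(-\sum_{i=1}^m a_ie^{b_i\cdot u}\Big)\,du .
\]
The fan is complete, so there is $\epsilon>0$ with
\begin{equation}\label{eq:complete}
\max_i\,b_i\cdot u\ge\epsilon|u|\qquad\text{for all }u\in\bR^N.
\end{equation}
Hence the integral converges and may be differentiated in $a$ under the integral
sign. By (T1), two choices of $a$ with the same $\tau$ differ by a translation of
$u$, so the integral depends only on $\tau$.

\begin{prop}\label{prop:polytope}
For fixed $\tau\in H^2(X,\bR)$ and $R\to+\infty$,
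\[
\cI(\tau-Rc_1)=\int_Xe^{Rc_1-\tau}\,\hGamma_X+o(1).
\]
\end{prop}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be independent random variables with
$\Pr(\xi_i\ge x)=e^{-x}$ for $x\ge0$, and put $h_i=R+\log(\xi_i/a_i)$. For each
$u\in\bR^N$,
\[
\Pr\big(u\in P(h)\big)=\prod_i\Pr\big(\xi_i\ge e^{-R}a_ie^{b_i\cdot u}\big)
=\exp\Big(-\sum_ie^{-R}a_ie^{b_i\cdot u}\Big).
\]
Integrating over $u$ gives the first of the two identities
\[
\bE\,\vol P(h)=\cI(\tau-Rc_1),\qquad
\bE\int_Xe^{\sum_ih_iD_i}=\int_Xe^{Rc_1-\tau}\,\hGamma_X .
\]
The second follows from independence and the Taylor expansion at $s=0$ of Euler's
integral $\bE\,\xi_i^s=\Gamma(1+s)$.

It remains to compare the two left-hand sides. The random variable
$M=\max_i|\log(\xi_i/a_i)|$ has finite moments and does not depend on $R$. The
ample cone is open and contains $c_1$, so there is $\delta>0$, independent of $R$,
such that $\sum_ih_iD_i$ is ample whenever $M<\delta R$. On that event
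$\vol P(h)=\int_Xe^{\sum_ih_iD_i}$ by (T2). On the complementary event
$|h_i|\le(1+\delta^{-1})M$, and both quantities are $O(M^N)$ uniformly in $R$: the
first by \eqref{eq:complete}, the second because it is a homogeneous polynomial of
degree $N$ in $h$. The two expectations therefore differ by at most a constant
times $\bE\big[M^N\mathbf 1_{\{M\ge\delta R\}}\big]$, which tends to $0$.
\end{proof}

\subsection{Gamma class and conifold value}\label{subsec:conifold}
Put $\theta_i=-a_i\,\partial/\partial a_i$. On functions of $\tau$ it acts as
$-\partial_{D_i}$. Substituting $\theta_i$ for $D_i$ thus identifies each
$Q\in\Sym H^2(X)$ with a differential operator $Q(\theta)$ with constant
coefficients on $H^2(X,\bR)$.

\begin{lemma}\label{lem:components}
For each $\phi\in H^*(X)$ there is a finite sum $\Theta_\phi$ of operators of the
form $e^{\tau\cdot d}Q(\theta)$ such that
$\langle\phi,L\alpha\rangle=\Theta_\phi Z_\alpha$ for all $\alpha$. In particular,
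the map $\alpha\mapsto Z_\alpha$ is injective.
\end{lemma}

\begin{proof}
Take $\Theta_1=1$. For homogeneous $\phi$, equation \eqref{eq:flat} and the
Frobenius property give
$\theta_i\langle\phi,L\alpha\rangle=\langle D_i\star_\tau\phi,L\alpha\rangle$.
As $X$ is Fano, $D_i\star_\tau\phi-D_i\cup\phi$ is a finite sum of terms
$e^{\tau\cdot d}\phi_d$ with $\deg\phi_d\le\deg\phi$. Since the $D_i$ generate
$H^*(X)$, induction on the degree proves the first claim. The second holds because
$L$ is invertible.
\end{proof}

We can now derive Iritani's identity.

\begin{prop}\label{prop:identity}
We have $\cI=Z_{\hGamma_X}$ on $H^2(X,\bR)$.
\end{prop}

\begin{proof}
For $k\in\bZ_{\ge0}^m$ write $(-\partial)^k=\prod_i(-\partial/\partial a_i)^{k_i}$.
Let $\cS$ be the space of smooth functions $Z\colon H^2(X,\bR)\to\bC$ such that
$(-\partial)^kZ$ depends on $k$ only through $\sum_ik_ib_i$. Differentiation under
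the integral sign shows that $\cI\in\cS$. Also $-\partial w_k/\partial a=w_{k-1}$,
so $(-\partial)^k$ replaces $d$ by $d-k$ in each term of \eqref{eq:J}. The sum then
depends only on $k$ modulo $H_2(X,\bZ)$. By \eqref{eq:string}, every $Z_\alpha$
lies in $\cS$.

We claim that $\dim\cS\le\dim H^*(X)$. For $Z\in\cS$ and a non-face $\Lambda$,
relation \eqref{eq:relation} gives
\[
\Big(\prod_{i\in\Lambda}\theta_i\Big)Z
=e^{\tau\cdot d}\Big(\prod_j\prod_{r=0}^{k_j-1}(\theta_j+r)\Big)Z,
\qquad e^{\tau\cdot d}=\prod_{i\in\Lambda}a_i\prod_ja_j^{-k_j},
\]
and the operator on the right has order less than $|\Lambda|$. Choose monomials
$Q_1=1,Q_2,\dots,Q_s$ in the $D_i$ that form a basis of $H^*(X)$. By (T1), every
homogeneous element of $\Sym H^2(X)$ is a linear combination of the $Q_l$ and of
multiples of non-face monomials, all of the same degree. By induction on the order,
every derivative of $Z$ is therefore a linear combination of the $Q_l(\theta)Z$,
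with smooth coefficients independent of $Z$. So the vector
$(Q_l(\theta)Z)_{l=1}^s$ satisfies a fixed linear first-order system along each
line through $0$. It is determined by its value at $0$, which proves the claim.

By Lemma~\ref{lem:components} the $Z_\alpha$ exhaust $\cS$, so $\cI=Z_\alpha$ for
some $\alpha$. Nonzero effective classes have $c_1\cdot d\ge1$, so \eqref{eq:J}
gives $J(\tau-Rc_1,-1)=e^{Rc_1-\tau}\big(1+O(e^{-R})\big)$. Comparing with
Proposition~\ref{prop:polytope}, we see that
\[
\int_Xe^{Rc_1-\tau}(\alpha-\hGamma_X)\longrightarrow0\qquad(R\to+\infty).
\]
The left-hand side is a polynomial in $R$, so it vanishes identically. Set $R=0$.
The classes $e^{-\tau}$ span $H^*(X)$, hence $\alpha=\hGamma_X$.
\end{proof}

\begin{thm}\label{thm:decay}
For $\lambda\in\bR$, the function $e^{\lambda/z}s_{\hGamma_X}(z)$ has moderate
growth if and only if $\lambda\le\Tcon$.
\end{thm}

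\begin{proof}
Put $t=1/z\ge1$. By \eqref{eq:homog}, the question is whether
$e^{\lambda t}L(c_1\log t)\hGamma_X$ is bounded by a power of $t$ as $t\to+\infty$.
The point $\tau=c_1\log t$ corresponds to $a_1=\dots=a_m=t$.

Applying $Q(\theta)$ to $\cI$ multiplies the integrand by a polynomial in the
quantities $a_ie^{b_i\cdot u}$, which at this point lie between $0$ and $tf(u)$.
Since $tf\ge(t-1)\Tcon+f$, there are $C$ and $k$ such that
\[
\big|(Q(\theta)\cI)(c_1\log t)\big|
\le Ct^ke^{-(t-1)\Tcon}\int_{\bR^N}(1+f)^ke^{-f}\,du .
\]
By Lemma~\ref{lem:components} and Proposition~\ref{prop:identity}, every component
of $e^{\Tcon t}L(c_1\log t)\hGamma_X$ is bounded by a power of $t$. On the other
hand, if $\Tcon<\lambda'<\lambda$, then
\[
e^{\lambda t}\langle1,L(c_1\log t)\hGamma_X\rangle
=e^{\lambda t}\int_{\bR^N}e^{-tf}\,du
\ge e^{(\lambda-\lambda')t}\vol\{f<\lambda'\},
\]
and this grows exponentially.
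\end{proof}

\subsection{The case of $X_n$}

\begin{thm}\label{thm:Gamma}
For $n\ge3$, the manifold $X_n$ satisfies Gamma conjecture I if and only if $n$ is
odd.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:O}, condition (SR) holds, with $\rho'=\Tcon$ for odd $n$ and
$\rho'>\Tcon$ for even $n$. Apply Theorem~\ref{thm:decay} with $\lambda=\rho'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{The principal asymptotic class of $X_n$ for even $n$}

The next result was obtained in \cite[Section 7]{GHIKLS} by following Lefschetz
thimbles over the K\"ahler moduli space and computing mutations. We obtain it from
a second integral with positive integrand. Mellin inversion is used as in the
treatment of projective spaces in \cite{KKP}. For related integral formulas on
projective bundles, see \cite{Cot,Li}. We keep the notation of
Section~\ref{subsec:notation}, with products now meaning cup products, and write
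$\Ch=\sum_k(2\pi\iu)^k\ch_k$.

\begin{thm}
For even $n\ge4$, the class $A_{X_n}$ is proportional to
$\hGamma_{X_n}\Ch(\cO_E(-n/2))$.
\end{thm}

\begin{proof}
On the divisor $E\cong\bP^n$, the class $D$ restricts to the hyperplane class, $H$
to $0$, and $E$ to $-nD$. Hence
$\Ch(\cO_E(-n/2))=(1-e^{-2\pi\iu E})e^{\pi\iu E}=2\iu\sin\pi E$. It suffices to
show that $e^{\rho/z}s_A(z)$ has moderate growth for the nonzero class
\[
A=\hGamma_{X_n}\frac{\sin\pi E}{\pi}
=E\cdot\frac{\Gamma(1+D)^{n+1}\,\Gamma(1+H)}{\Gamma(1-E)} .
\]

Write $\tau=D\log q_1+H\log q_2$, and index effective classes by $k=D\cdot d\ge0$
and $l=H\cdot d\ge0$. Because of the factor $E$, pairing with $A$ is an integral
over $\bP^n$, which extracts the coefficient of $D^n$. Use \eqref{eq:J} together
with
\[
\Gamma(1+D)\,w_k(1,D)=D\,\Gamma(D-k),\qquad
\frac{w_{l-nk}(1,E)}{\Gamma(1-E)}=\frac{(-1)^{l-nk}}{\Gamma(1+l-nk-E)},
\]
both read as Taylor series, and $w_l(1,0)=(-1)^l/l!$. The signs cancel since $n$ is
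even, and we get
\[
Z_A=\sum_{l\ge0}\frac{q_2^l}{l!}\sum_{k\ge0}\Res_{s=-k}G_l(s),\qquad
G_l(s)=\frac{q_1^{-s}\,\Gamma(s)^{n+1}}{\Gamma(1+l+ns)} .
\]
Fix $l$. By Stirling's formula $G_l$ decays exponentially in vertical strips. Also
$G_l(s-1)/G_l(s)=O(1/|s|)$, so the integral of $|G_l|$ over $\Re s=\frac12-k$ tends
to $0$ as $k\to\infty$. The inner sum therefore equals
$\frac1{2\pi\iu}\int_{\Re s=1/2}G_l(s)\,ds$.

Let $\Delta=\{y\in\bR_{>0}^n:y_0>0\}$, where $y_0=1-y_1-\dots-y_n$, and put
$Y=y_1\cdots y_n$. By Dirichlet's integral, the function
$q_1\mapsto\frac1{l!}\int_\Delta e^{-q_1/Y}y_0^l\,dy/Y$ has Mellin transform
$\Gamma(s)^{n+1}/\Gamma(1+l+ns)$ for $\Re s>0$. By Mellin inversion this function
is the inner sum. Summing over $l$ with the help of
$\sum_lx^l/(l!)^2=\frac1\pi\int_0^\pi e^{2\sqrt x\cos\vartheta}d\vartheta$ yields
\[
Z_A=\frac1\pi\int_0^\pi\!\!\int_\Delta
\exp\Big(-\frac{q_1}{Y}+2\sqrt{q_2y_0}\,\cos\vartheta\Big)\frac{dy\,d\vartheta}{Y}.
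\]

At $\tau=c_1\log t$ we have $(q_1,q_2)=(t,t^2)$, and the exponent is $-tF$ with
$F=Y^{-1}-2\sqrt{y_0}\cos\vartheta$. Put $x=(y_1+\dots+y_n)/n$. The inequality of
arithmetic and geometric means gives $F\ge x^{-n}-2\sqrt{1-nx}$. This lower bound is
convex on $(0,1/n)$. At $x=-v_-$ we have $\sqrt{1-nx}=x^{n+1}$, so there its
derivative vanishes and its value is $g(v_-)=\rho$. Hence $F\ge\rho$, and
$tF\ge(t-1)\rho+F$ for $t\ge1$.

Applying $Q(\theta)$ multiplies the integrand by a factor $O((t/Y)^r)$ for some
$r$, and $Y^{-r-1}e^{-F}$ is bounded on $\Delta\times[0,\pi]$. Thus
$(Q(\theta)Z_A)(c_1\log t)=O(t^re^{-\rho t})$. Lemma~\ref{lem:components} and
\eqref{eq:homog} finish the proof.
\end{proof}

\begin{thebibliography}{GHIKLS}

\bibitem[AGIS]{AGIS} M.~Abouzaid, S.~Ganatra, H.~Iritani and N.~Sheridan,
\emph{The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to
periods}, Geom. Topol. 24 (2020), 2547--2602.

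\bibitem[AFW]{AFW} K.~Aleshkin, B.~Fang and J.~Wang,
\emph{Mirror symmetric Gamma conjecture for toric GIT quotients via Fourier
transform}, arXiv:2501.14222.

\bibitem[Baty]{Baty} V.~Batyrev,
\emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993), 9--34.

\bibitem[Cot]{Cot} G.~Cotti,
\emph{Borel $(\alpha,\beta)$-multitransforms and quantum Leray--Hirsch: integral
representations of solutions of quantum differential equations for
$\bP^1$-bundles}, arXiv:2210.05445.

\bibitem[CoKa]{CoKa} D.~Cox and S.~Katz,
\emph{Mirror symmetry and algebraic geometry}, Math. Surveys Monogr. 68,
Amer. Math. Soc., 1999.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck,
\emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[GGI]{GGI} S.~Galkin, V.~Golyshev and H.~Iritani,
\emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures},
Duke Math. J. 165 (2016), 2005--2077.

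\bibitem[GHIKLS]{GHIKLS} S.~Galkin, J.~Hu, H.~Iritani, H.-Z.~Ke, C.~Li and Z.~Su,
\emph{Revisiting Gamma conjecture I: counterexamples and modifications},
arXiv:2405.16979.

\bibitem[GaIr]{GaIr} S.~Galkin and H.~Iritani,
\emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. 83 (2019),
55--115.

\bibitem[Giv98]{Giv98} A.~Givental,
\emph{A mirror theorem for toric complete intersections}, in: Topological field
theory, primitive forms and related topics, Progr. Math. 160, Birkh\"auser, 1998,
141--175.

\bibitem[Iri09]{Iri09} H.~Iritani,
\emph{An integral structure in quantum cohomology and mirror symmetry for toric
orbifolds}, Adv. Math. 222 (2009), 1016--1079.

\bibitem[Iri23]{Iri23} H.~Iritani,
\emph{Mirror symmetric Gamma conjecture for Fano and Calabi--Yau manifolds},
arXiv:2307.15940.

\bibitem[KKP]{KKP} L.~Katzarkov, M.~Kontsevich and T.~Pantev,
\emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78,
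Amer. Math. Soc., 2008, 87--174.

\bibitem[Li]{Li} X.~Li,
\emph{Gamma conjecture II and explicit Stokes data for a quadric projective
bundle}, arXiv:2610.13331.

\end{thebibliography}
\end{document}
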